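# Complex interpolation of Hardy-type subspaces without super-reflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalton characterized the couples of super-reflexive Köthe function spaces whose Hardy subspaces, relative to a Hardy-type algebra, are stable under complex interpolation. We remove both super-reflexivity and the boundedness of the Riesz projection, and we replace the couple by any finite family. For every Dirichlet-type algebra, a finite family is stable if and only if each of its couples is BMO-regular. On the circle, with or without an additional variable, the theorem extends to quasi-Banach lattices, and we determine the logarithm of the stability constant up to multiplicative and additive constants.

## 1. Introduction

Let $H$ be the Smirnov class on the circle $\mathbf T$, or more generally an algebra of measurable functions with enough outer functions. Each Köthe function space $X$ then has a Hardy subspace $H_X=H\cap X$. We ask when
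$$[H_{X_0},H_{X_1}]_\theta=H\cap[X_0,X_1]_\theta ,\tag{1.1}$$
and how large the constant in the equivalence of norms must be.

For $L_p$-spaces (1.1) is a theorem of Jones [5]. For weighted spaces the logarithm of the ratio of the weights must belong to BMO; see Cwikel, McCarthy and Wolff [3] and Kisliakov and Xu [10]. The general result is due to Kalton ([7], Theorem 5.12). He assumes that $X_0$ and $X_1$ are super-reflexive and that $H$ is of Hardy type, meaning that its Riesz projection is bounded on $L_p$ for $1<p<\infty$. He then proves that (1.1) holds exactly when $X_0\to X_1$ is a "BMO-direction". A remark of Xu in [7] gives necessity when $X_0$ is $p$-convex for some $p>1$.

On $\mathbf T\times\Omega$ the condition was later recast by Kisliakov [8] as BMO-regularity of the couple, and its sufficiency is known in wide generality. Necessity is the difficult half. In the introduction to [16], Rutsky announced an approach to Kalton's theorem which avoids the convexity assumptions. By his account it depends on a decomposition result that is proved there, for discrete $\Omega$, with a fixed point theorem. We know of no published version, but the qualitative statement for couples in that setting should be regarded as anticipated by him.

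We attach to two spaces a distance $d(X_0,X_1)$, finite precisely when the couple is BMO-regular. Keeping only the standing conventions of [7] (the Fatou property and $X,X^*\subset L_{\log}$), we prove the following.

(1) For **every Dirichlet-type algebra** and **every** couple, (1.1) holds if and only if $d(X_0,X_1)<\infty$ (Theorem 4.7). No convexity, concavity or separability is required.

(2) In the same generality, a **finite family** $X_0,\dots,X_n$, interpolated as in [2], is stable if and only if every $d(X_i,X_j)$ is finite (Theorem 4.6). This is false for infinite families.

(3) On $\mathbf T\times\Omega$, with $\Omega$ not necessarily discrete, the criterion holds for $p$-convex quasi-Banach lattices, $0<p\le1$. The stability constant of a couple satisfies
$$c\,\sin(\pi\theta)\,d(X_0,X_1)-\frac1p\ \le\ \log K(\theta)\ \le\ d(X_0,X_1)$$
with an absolute $c>0$, and there is a similar estimate for families (Theorem 5.2).

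A word on the method. Sufficiency comes from a variant of the exponential construction in [7], Theorem 5.7. For necessity we do not extrapolate a projection, as is done in [7]. We fix one functional annihilating $H$, choose majorants adapted to it by Lozanovskii factorization, and read off an estimate from the Taylor coefficients of an interpolating function. A minimax argument then gives majorants which serve for all functionals at once. The idea of differentiating interpolating functions comes from Rochberg and Weiss [12] and Kalton [6]. For (3) we substitute an analytic function of the circle variable for the interpolation parameter and apply Jensen's inequality.

Sections 2 and 3 contain the tools, and Sections 4 and 5 the main results. Section 6 treats vector-valued Hardy spaces.

## 2. Köthe function spaces and Dirichlet-type algebras

Let $\mu$ be a probability measure on a Polish space $S$. All Köthe function spaces are assumed to contain a strictly positive function and to have unit ball $B_X$ closed in measure. We write $X^*$ for the Köthe dual, and define $X^\alpha$ and $wX$ by $\|f\|_{X^\alpha}=\||f|^{1/\alpha}\|_X^\alpha$ and $\|f\|_{wX}=\|f/w\|_X$. If $\alpha_j>0$ and $\sum\alpha_j=1$, the norm of $f$ in $\prod X_j^{\alpha_j}$ is the infimum of $\max_j\|f_j\|_{X_j}$ subject to $|f|\le\prod|f_j|^{\alpha_j}$.

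Let $L_{\log}$ be the algebra of all $f$ with $\int\log(1+|f|)\,d\mu<\infty$. This integral makes it a separable, completely metrizable topological algebra. A sequence which converges a.e. and is dominated by a member of $L_{\log}$ converges in $L_{\log}$. By a *weight* we mean a function $w>0$ with $\log w\in L_1$.

As in [7], $\mathcal X$ is the class of Banach Köthe function spaces with $X,X^*\subset L_{\log}$. For $0<p\le1$ put $\mathcal X_p=\{X^{1/p}:X\in\mathcal X\}$, so that $\mathcal X_1=\mathcal X$. If $X\in\mathcal X_p$, then
$$\|\max(|f|,|g|)\|_X^p\le\|f\|_X^p+\|g\|_X^p,\qquad \Big\|\prod|f_j|^{\alpha_j}\Big\|_X\le\prod\|f_j\|_X^{\alpha_j}.\tag{2.1}$$

**Lemma 2.1.** *Let $X\in\mathcal X_p$ and $1\le\rho\in L_\infty$. There is a weight $x\in B_X$ such that*
$$\int(|y|/x)^p\rho\,d\mu\le\|\rho\|_1\|y\|_X^p\qquad(y\in X).$$

*Proof.* Lozanovskii's theorem [11], applied to $X^p\in\mathcal X$, gives $\rho=uu^*$ with $u,u^*\ge0$, $\|u\|_{X^p}\le1$ and $\|u^*\|_{(X^p)^*}\le\|\rho\|_1$. Both $u$ and $1/u\le u^*$ lie in $L_{\log}$. Take $x=u^{1/p}$. ∎

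We say that $x$ is *adapted* to $\rho$. By considering $\max(|f|,\epsilon x)$ we see that every $f$ with $\|f\|_X<1$ is dominated by a weight in $B_X$.

The next lemma is known on $\mathbf T\times\Omega$; see [15], Section 3.

**Lemma 2.2.** *If $X\in\mathcal X_p$ and $f$ is a weight, then*
$$\mathcal C(X,f,M)=\{\log g:\ g\ge f,\ \|g\|_X\le M\}$$
*is convex and weakly compact in $L_{1,\mathbf R}$.*

*Proof.* The set is convex by (2.1) and norm closed by the Fatou property. Let $x$ be adapted to $1$. Then $\log f\le\log g\le\log x+\log_+(g/x)$. The last term is bounded in $L_2$, because $(g/x)^p$ is bounded in $L_1$. Hence the set is uniformly integrable. ∎

Given $X_0,\dots,X_n\in\mathcal X_p$ and a tuple of weights $f=(f_j)$, call $g=(g_j)$ an *$M$-majorant* of $f$ if $g_j\ge f_j$ and $\|g_j\|_{X_j}\le M$ for all $j$.

**Lemma 2.3.** *Let $\mathcal L$ be a nonempty convex set of continuous linear functionals on $L_{1,\mathbf R}^{n+1}$. Suppose that for each $\ell\in\mathcal L$ some $M$-majorant $g$ of $f$ satisfies $\ell(\log g)\le L$. Then a single $M$-majorant satisfies all these inequalities.*

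*Proof.* Let $\mathcal C=\prod_j\mathcal C(X_j,f_j,M)$. By compactness it suffices to treat finitely many $\ell_1,\dots,\ell_m$. They map $\mathcal C$ onto a compact convex subset of $\mathbf R^m$. If that subset missed $(-\infty,L]^m$, separation would give a convex combination of the $\ell_i$ exceeding $L$ throughout $\mathcal C$. ∎

From now on $H$ is a *Dirichlet-type algebra* in the sense of [7]. This is a closed unital subalgebra of $L_{\log}$ such that every weight is the modulus of an invertible element of $H$. The subspace $H_X=H\cap X$ is closed in $X$. We write $H_p=H\cap L_p$, and reserve $H^p$ and $N^+$ for the classical Hardy and Smirnov classes of the disk $\Delta$.

**Lemma 2.4.** *(1) If $h\in H_1$, then $e^h\in H$. If also $\Im h$ is bounded, then $e^{-\delta h^2}\in H$ for $\delta>0$.*

*(2) If $u_N\to0$ in $L_{1,\mathbf R}$, there are invertible $\gamma_N\in H$ with $|\gamma_N|=e^{u_N}$ and $\gamma_N\to1$ in measure.*

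*Proof* (cf. [7], Lemmas 5.1 and 5.2). (1) The exponential series is dominated by $e^{|h|}\in L_{\log}$. Next, $e^{-\delta h^2}$ is the integral of $e^{i\tau h}$ against a Gaussian density in $\tau$. If $|\Im h|\le r$, then $|e^{i\tau h}|\le e^{r|\tau|}$. So the Riemann sums over $[-T,T]$ converge boundedly a.e., and the truncated integrals converge uniformly as $T\to\infty$.

(2) The set $\{(\gamma,\gamma')\in H\times H:\gamma\gamma'=1\}$ is a Polish group. The map $(\gamma,\gamma')\mapsto\log|\gamma|$ is a homomorphism onto $L_{1,\mathbf R}$. It is continuous, since $|\log|\gamma||\le\log(1+|\gamma-1|)+\log(1+|\gamma'-1|)$. A continuous surjective homomorphism of Polish groups is open, and the assertion follows. ∎

Let $H^\perp$ be the set of $\phi\in L_\infty$ with $\int\phi h\,d\mu=0$ for all $h\in H_1$. For real or complex $w\in L_1$ put
$$\|w\|_{BMO}=\inf\{\|w-h\|_\infty:h\in H_1\}.$$
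For real functions on the circle this is equivalent to the usual seminorm. Since $B_{L_\infty}$ is weakly compact in $L_1$, the convex sets $H_1+CB_{L_\infty}$ are closed in $L_1$. The Hahn–Banach theorem therefore gives
$$\|w\|_{BMO}=\sup\Big\{\Big|\int\phi w\,d\mu\Big|:\ \phi\in H^\perp,\ \|\phi\|_1\le1\Big\}.\tag{2.2}$$

## 3. The BMO-distance

Let $X,Y\in\mathcal X_p$. Define $d(X,Y)\in[0,\infty]$ as the infimum of those $r>0$ for which, given any weights $x\in B_X$ and $y\in B_Y$, there is $h\in H_1$ with
$$|\Im h|\le r,\qquad\|xe^h\|_Y\le e^r,\qquad\|ye^{-h}\|_X\le e^r.\tag{3.1}$$
Following [8], call the couple *BMO-regular* with constants $(C,M)$, $M\ge1$, if every such pair $(x,y)$ has an $M$-majorant $(x',y')$ with $\|\log(y'/x')\|_{BMO}\le C$. A single space $X$ is BMO-regular in the sense of [7] exactly when $(L_\infty,X)$ is.

**Lemma 3.1.** *If $(X,Y)$ is BMO-regular with constants $(C,M)$, then $d(X,Y)\le C+\log M$. If $d(X,Y)<r$, then $(X,Y)$ is BMO-regular with constants $(r,2^{1/p}e^r)$.*

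*Proof.* For the first statement, choose $h\in H_1$ with $|h-\log(y'/x')|\le C+\epsilon$. Then $|\Im h|\le C+\epsilon$, $|xe^h|\le e^{C+\epsilon}y'$ and $|ye^{-h}|\le e^{C+\epsilon}x'$.

For the second, take $h$ as in (3.1), and put $x'=\max(x,y|e^{-h}|)$ and $y'=\max(x|e^h|,y)$. Then $\log(y'/x')=\Re h$. ∎

The distance can be computed exactly from Kalton's indicator function [6],
$$\Phi_X(a)=\sup\Big\{\int a\log x\,d\mu:\ x\in B_X\text{ a weight}\Big\},\qquad0\le a\in L_\infty.$$
The following formula has an ancestor in [7], Theorem 5.14, a qualitative criterion on the circle in terms of a complex extension of $\Phi_X$.

**Theorem 3.2.** *Let $\Psi=\Phi_Y-\Phi_X$. Then $d(X,Y)$ is the least $r\in[0,\infty]$ such that*
$$|\Psi(a)-\Psi(b)|\le r(\|a\|_1+\|b\|_1+\|c\|_1)\tag{3.2}$$
*whenever $a,b,c\in L_{\infty,\mathbf R}$, $a,b\ge0$ and $a-b+ic\in H^\perp$.*

*Proof.* Let $r>d(X,Y)$, and take $x,y,h$ as in (3.1). Then
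$$\int a(\log x+\Re h)\le\Phi_Y(a)+r\|a\|_1,\qquad\int b(\log y-\Re h)\le\Phi_X(b)+r\|b\|_1.$$
Also $\int(a-b)\Re h=\int c\,\Im h\ge-r\|c\|_1$. Adding, and taking suprema over $x$ and $y$, gives the required bound for $\Psi(b)-\Psi(a)$. Replacing $(a,b,c)$ by $(b,a,-c)$ gives (3.2).

Conversely, assume (3.2) with $r<\infty$. Fix weights $x\in B_X$, $y\in B_Y$ and $\epsilon>0$, and put $M=(1+\epsilon^p)^{1/p}$. In $L_{1,\mathbf R}^3$ consider the weakly compact convex set
$$\mathcal C=\mathcal C(Y,\epsilon y,M)\times\mathcal C(X,\epsilon x,M)\times\{w:|w|\le r\}.$$
Let $\mathcal D$ be the convex set of all $(u,v,w)$ such that, for some $h\in H_1$,
$$u\ge\log x+\Re h-r,\qquad v\ge\log y-\Re h-r,\qquad w=\Im h.$$
Along a convergent sequence in $\mathcal D$, these relations force the corresponding functions $h$ to be uniformly integrable. Passing to a weak limit shows that $\mathcal D$ is closed.

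Suppose $\mathcal C\cap\mathcal D=\emptyset$. Then there are bounded real $a,b,c$ with
$$\sup_{\mathcal C}\int(au+bv-cw)<\inf_{\mathcal D}\int(au+bv-cw).$$
Finiteness of the infimum forces $a,b\ge0$ and $\Re\int(a-b+ic)h=0$ for all $h\in H_1$. Thus $a-b+ic\in H^\perp$. The left side is at least $\Phi_Y(a)+\Phi_X(b)+r\|c\|_1$, by (2.1). The right side is at most $\Phi_X(a)+\Phi_Y(b)-r(\|a\|_1+\|b\|_1)$. This contradicts (3.2).

Hence the sets meet, and (3.1) holds with $r+\log M$ in place of $r$. Let $\epsilon\to0$. ∎

Recall from [6] that $\Phi_{X^{1-\theta}Y^\theta}=(1-\theta)\Phi_X+\theta\Phi_Y$, and that $\Phi_X+\Phi_{X^*}=2\Phi_{L_2}$ for $X\in\mathcal X$.

**Corollary 3.3.** *The function $d$ is symmetric and satisfies the triangle inequality. If $\Phi_{Y'}-\Phi_{X'}=t(\Phi_Y-\Phi_X)$ with $t\ne0$, then $d(X',Y')=|t|\,d(X,Y)$. In particular $d(X^*,Y^*)=d(X,Y)$ on $\mathcal X$. For a weight $w$,*
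$$2^{-1/2}\|\log w\|_{BMO}\le d(X,wX)\le\|\log w\|_{BMO}.$$

*Proof.* Only the last statement needs comment. Here $\Psi(a)=\int a\log w$. Any $\phi=a-b+ic$ has $|\phi|\le a+b+|c|$, and $a+b+|c|\le\sqrt2|\phi|$ when $ab=0$. Now use (2.2). ∎

This is an exact form of the self-duality of BMO-regularity, which Kisliakov and Rutsky obtained on $\mathbf T\times\Omega$ using fixed point theorems [9], [13], [14].

We now compare $d$ with Kalton's condition. Suppose $H$ is of Hardy type, and let $\mathcal R$ be the orthogonal projection of $L_2$ onto $H_2$. A space $Z$ is an *$\mathcal R$-direction* if $\mathcal R$ is bounded on $L_2^{1-\eta}Z^\eta$ for all small $\eta>0$. Kalton calls $X\to Y$ a *BMO-direction* if $Z=(X^*)^{1/2}Y^{1/2}$ is an $\mathcal R$-direction. He proves that a super-reflexive space in $\mathcal X$ is an $\mathcal R$-direction if and only if it is BMO-regular ([7], Proposition 5.6). For $Z\in\mathcal X$ we write $Z^\sharp$ for the super-reflexive space $L_2^{1/2}Z^{1/2}$.

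**Proposition 3.4.** *If $H$ is of Hardy type and $X,Y\in\mathcal X$, then $X\to Y$ is a BMO-direction if and only if $d(X,Y)<\infty$.*

*Proof.* The space $Z=(X^*)^{1/2}Y^{1/2}$ is an $\mathcal R$-direction exactly when $Z^\sharp$ is, that is, when $d(L_\infty,Z^\sharp)<\infty$. The quoted result also gives $d(L_\infty,L_2)<\infty$. Finally, $d(L_2,Z^\sharp)=\frac14d(X,Y)$ by Corollary 3.3. ∎

*Remark.* A Dirichlet-type algebra need not be of Hardy type. Give the $n$th circle of $\mathbf T\times\mathbf N$ a density $w_n$, where $\log w_n\in L_\infty$, $\sum\int w_n=1$ and $\|\log w_n\|_{BMO}\to\infty$. Let $H$ consist of the members of $L_{\log}$ which are in $N^+$ on each circle. Restriction to the circles and Corollary 3.3 show that $d(L_\infty,L_2)=\infty$.

## 4. Interpolation of Hardy spaces

Let $\lambda$ be Haar measure on $\mathbf T$. Fix a Borel partition $E_0,\dots,E_n$ of $\mathbf T$ with $\alpha_j=\lambda(E_j)>0$. Fix also $X_0,\dots,X_n\in\mathcal X_p$, and put $X=\prod X_j^{\alpha_j}$.

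A function $F(z,s)=\sum_{k\ge0}F_k(s)z^k$ on $\Delta\times S$ is *admissible* if every $F_k$ is in $H$, if $F(\cdot,s)\in N^+$ for a.e. $s$, and if
$$\|F\|=\max_j\ \operatorname*{ess\,sup}_{\xi\in E_j}\|F(\xi,\cdot)\|_{X_j}<\infty.$$
Let $K$ be the infimum of the constants $A\ge1$ such that every $f\in H_X$ equals $F(0)$ for an admissible $F$ with $\|F\|\le A\|f\|_X$. Define $K_0\le K$ in the same way, using only $f\in H\cap X_0\cap\dots\cap X_n$. We call the family *stable* if $K<\infty$.

For a couple, map $\Delta$ conformally onto the strip $0<\Re z<1$, sending $0$ to $\theta$. Then $E_1$ is an arc of measure $\theta$, and we write $K(\theta)$ and $K_0(\theta)$. The stability constant of [7] lies between these two numbers.

Put
$$\kappa_j(z)=\int_{E_j}\frac{\xi+z}{\xi-z}\,d\lambda(\xi)=\alpha_j+\sum_{k\ge1}c_{jk}z^k,\qquad c_{jk}=2\int_{E_j}\bar\xi^k\,d\lambda.$$
Thus $\Re\kappa_j=\chi_{E_j}$ on $\mathbf T$, and $\sum_jc_{jk}=0$. To a tuple of weights $g$ we associate
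$$W(z)=\sum_j\kappa_j(z)\log g_j=\sum_{k\ge0}W_kz^k.$$
For $k\ge1$, the coefficient $W_k=\sum_jc_{jk}\log g_j$ is unchanged when all the $g_j$ are multiplied by the same constant.

**Lemma 4.1.** *There are $m$ and $C$, depending only on the partition, such that for all $g$ and all $i,j$,*
$$\|\log(g_i/g_j)\|_{BMO}\le C\max_{1\le k\le m}\|W_k\|_{BMO}.$$
*If $n=1$ and $E_1$ is an arc of measure $\theta$, one can take $m=1$ and $C=\pi/(2\sin\pi\theta)$.*

*Proof.* Suppose $\sum_jt_jc_{jk}=0$ for all $k\ge1$. Then $\sum\bar t_j\chi_{E_j}$ belongs to $H^\infty$ and takes finitely many values, so it is constant. Hence the vectors $(c_{jk})_j$, $k\ge1$, span the hyperplane of vectors in $\mathbf C^{n+1}$ with sum zero, and finitely many of them suffice. So $\log(g_i/g_j)$ is a fixed linear combination of $W_1,\dots,W_m$.

For a couple, $W_1=c_{11}\log(g_1/g_0)$ and $|c_{11}|=\frac2\pi\sin\pi\theta$. ∎

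**Lemma 4.2.** *Let $x_j\in B_{X_j}$ be adapted to $\rho$, let $g_j\ge x_j$ be weights, and let $F$ be admissible. Put*
$$U=Fe^{-W}=\sum_kU_kz^k,\qquad Q(s)=\int|U(\xi,s)|^p\,d\lambda(\xi).$$
*Then*
$$\int Q\rho\,d\mu\le\|\rho\|_1\|F\|^p,\qquad|U(z,s)|^p\le\frac{1+|z|}{1-|z|}Q(s).$$
*If $p=1$, then $|U_k|\le Q$ for all $k$.*

*Proof.* For $\xi\in E_j$ we have $|U(\xi,\cdot)|\le|F(\xi,\cdot)|/x_j$. The first inequality follows from Lemma 2.1 and Fubini's theorem. For a.e. $s$ the function $e^{-W(\cdot,s)}$ is bounded, so $U(\cdot,s)\in N^+\cap L_p=H^p$. The remaining assertions are standard estimates in $H^p$. ∎

Since $\Re W(z)\le\max_j\log g_j$, the lemma shows that
$$\sup_{|z|\le r}|F(z,\cdot)|\in L_{\log}\qquad(r<1).\tag{4.1}$$
This did not use the condition $F_k\in H$. By dominated convergence, that condition is therefore equivalent to the one used in [7], namely $F(z)\in H$ for all $z\in\Delta$.

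**Lemma 4.3.** *Suppose $K_0<A$, and let $g_j$ be weights with $\|g_j\|_{X_j}\le M$. There are invertible $v,\gamma_N\in H$ and admissible functions $F^{(N)}$ such that*
$$|v|=e^{W_0},\qquad F^{(N)}(0)=\gamma_Nv,\qquad\|F^{(N)}\|\le AM.$$
*Moreover $|\gamma_N|\le1$, $\log|\gamma_N|\to0$ in $L_1$, and $\gamma_N\to1$ in measure.*

*Proof.* Choose $v$ invertible with $|v|=\prod g_j^{\alpha_j}$. Use Lemma 2.4(2) to choose $\gamma_N$ with $|\gamma_N|=\min(1,N\min_jg_j/|v|)$. Then $\gamma_Nv$ belongs to every $X_j$ and has norm at most $M$ in $X$. ∎

**Proposition 4.4.** *We have*
$$\log K\le\sum_j\Big(\alpha_j+\sqrt{\alpha_j(1-\alpha_j)}\Big)\sum_i\alpha_i\,d(X_i,X_j).$$
*For a couple, $\log K(\theta)\le d(X_0,X_1)$.*

*Proof.* We may assume that all the distances are finite. Choose $r_{ij}=r_{ji}>d(X_i,X_j)$ for $i\ne j$, and let $r_{ii}=0$. Let $f\in H$ with $\|f\|_X<1$, and take weights $f_j\in B_{X_j}$ with $|f|\le\prod f_j^{\alpha_j}$. By (3.1) there are $h_{ij}=-h_{ji}\in H_1$ with
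$$|\Im h_{ij}|\le r_{ij},\qquad\|f_ie^{h_{ij}}\|_{X_j}\le e^{r_{ij}}.$$
Put $h_j=\sum_i\alpha_ih_{ij}$ and $r_j=\sum_i\alpha_ir_{ij}$. Then $\sum\alpha_jh_j=0$ and $|\Im h_j|\le r_j$. By (2.1), $\|fe^{h_j}\|_{X_j}\le e^{r_j}$.

On $\mathbf T$ let $q=\sum_jr_j(\chi_{E_j}+|\Im\kappa_j|)$. Let $\psi$ be the scalar outer function with $\psi(0)=1$ and $\log|\psi|=\int q\,d\lambda-q$. Define
$$F(z)=\psi(z)\,f\exp\Big(\sum_j\kappa_j(z)h_j\Big).$$
Then $F(0)=f$, and each Taylor coefficient of $F$ is $f$ times a polynomial in the $h_j$. Also $F(\cdot,s)\in N^+$, since $\kappa_j\in H^2$. For a.e. $\xi\in E_j$,
$$|F(\xi)|\le|\psi(\xi)|\,|fe^{h_j}|\exp\Big(\sum_lr_l|\Im\kappa_l(\xi)|\Big).$$
Hence $\|F\|\le\exp\int q\,d\lambda$. The first assertion follows because $\|\Im\kappa_j\|_2^2=\alpha_j(1-\alpha_j)$.

For a couple, the resulting coefficient of $d(X_0,X_1)$ is $2\theta(1-\theta)+\sqrt{\theta(1-\theta)}\le1$. ∎

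The next proposition is the main step.

**Proposition 4.5.** *Suppose $X_0,\dots,X_n\in\mathcal X$ and $K_0<\infty$. For each $m\ge0$ there is $C_m$ such that every tuple of weights $f_j\in B_{X_j}$ has a $2^m$-majorant $g$ with*
$$\|W_k\|_{BMO}\le C_m\qquad(1\le k\le m).$$

*Proof.* For $m=0$ take $g=f$ and $C_0=0$. Assume the statement for $m-1$. Fix $A>K_0$ and the tuple $f$, and put $C=C_{m-1}+1$. Let $\mathcal L$ be the convex set of functionals
$$\ell(\log g)=\Re\sum_{k=1}^m\int\phi_kW_k\,d\mu,\qquad\phi_k\in H^\perp,\quad\sum_k\|\phi_k\|_1\le1.$$
By Lemma 2.3 and (2.2), it suffices to find for each $\ell\in\mathcal L$ separately a $2^m$-majorant with $\ell(\log g)\le C_m$.

Fix $\ell$. Let $\rho=1+|\phi_m|$, so that $\|\rho\|_1\le2$, and let $x_j\in B_{X_j}$ be adapted to $\rho$. Apply the inductive hypothesis to the weights $\frac12\max(f_j,x_j)$ and double the result. We obtain $g_j\ge\max(f_j,x_j)$ with $\|g_j\|_{X_j}\le2^m$ and
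$$W_k=h_k+b_k,\qquad h_k\in H_1,\quad\|b_k\|_\infty\le C\qquad(1\le k<m).$$
The terms with $k<m$ contribute at most $C$ to $\ell(\log g)$.

For the last term, take $v$, $\gamma_N$ and $F=F^{(N)}$ from Lemma 4.3, and define $U$ and $Q$ as in Lemma 4.2. Then $\int Q\rho\,d\mu\le2^{m+1}A$. The function $\sigma=e^{W_0}/v$ is unimodular, and
$$v^{-1}F(z)\exp\Big(-\sum_{k=1}^{m-1}h_kz^k\Big)=\sigma U(z)\exp\Big(\sum_{k=1}^{m-1}b_kz^k\Big)\exp\Big(\sum_{k\ge m}W_kz^k\Big).$$
Every Taylor coefficient of the left side belongs to the algebra $H$.

On the right, $\sigma U_0=\gamma_N$ and $|U_k|\le Q$. The coefficients of the first exponential are bounded by $e^{mC}$, and the second exponential is $1+W_mz^m+\cdots$. So the coefficient of $z^m$ has the form
$$\gamma_NW_m+R,\qquad|R|\le(m+1)e^{mC}Q.$$
This function is integrable, hence lies in $H_1$, and is annihilated by $\phi_m$. Therefore
$$\Big|\int\phi_m\gamma_NW_m\,d\mu\Big|\le\int|R|\rho\,d\mu\le(m+1)e^{mC}2^{m+1}A.$$
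Letting $N\to\infty$ gives the same bound for $|\int\phi_mW_m\,d\mu|$. We may take $C_m=C+(m+1)e^{mC}2^{m+1}A$. ∎

**Theorem 4.6.** *Let $H$ be any Dirichlet-type algebra and let $X_0,\dots,X_n\in\mathcal X$. The following are equivalent:*

*(1) The family is stable.*

*(2) $K_0<\infty$.*

*(3) Every couple $(X_i,X_j)$ is BMO-regular.*

*(4) $d(X_i,X_j)<\infty$ for all $i,j$.*

*In particular, stability does not depend on the partition.*

*Proof.* Clearly (1) implies (2). Proposition 4.5 and Lemma 4.1 show that (2) implies (3). Lemma 3.1 shows that (3) implies (4), and Proposition 4.4 that (4) implies (1). ∎

For nonseparable spaces, Calderón's method [1] needs a further argument. We use two classical facts.

* The space $[X_0,X_1]_\theta$ is isometrically the closure of $X_0\cap X_1$ in $X_\theta=X_0^{1-\theta}X_1^\theta$ (Shestakov [17]).
* For any Banach couple, the interpolation norm of an element of the intersection can be computed using only finite sums $\sum\psi_i(z)a_i$, with the $a_i$ in the intersection and the $\psi_i$ bounded scalar analytic functions, continuous on the closed strip (Stafney [18]).

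**Theorem 4.7.** *Let $H$ be any Dirichlet-type algebra, let $X_0,X_1\in\mathcal X$, and let $0<\theta<1$. The following are equivalent:*

*(1) $d(X_0,X_1)<\infty$.*

*(2) $[H_{X_0},H_{X_1}]_\theta=H\cap[X_0,X_1]_\theta$.*

*(3) $[H_{X_0},H_{X_1}]_\theta$ is closed in $[X_0,X_1]_\theta$.*

*If $H$ is of Hardy type, these hold if and only if $X_0\to X_1$ is a BMO-direction.*

*Proof.* Clearly (2) implies (3). If (3) holds, the two norms are equivalent on $H\cap X_0\cap X_1$. Stafney's finite sums, transferred to the disk, are admissible. Hence $K_0(\theta)<\infty$, and Theorem 4.6 gives (1).

Now let $d(X_0,X_1)<r$, and let $f\in H\cap[X_0,X_1]_\theta$ have norm less than one. By (3.1) and (2.1) there is $h\in H_1$ with $|\Im h|\le r$ and
$$\|fe^{(j-\theta)h}\|_{X_j}\le e^r\qquad(j=0,1).$$
For $0<\delta\le1$ put
$$G_\delta(z)=e^{(z-\theta)^2}f\,e^{(z-\theta)h-\delta h^2}.$$
The function $e^{R|h|}|e^{-\delta h^2}|$ is bounded for each $R$. So, by Lemma 2.4(1), $z\mapsto e^{zh-\delta h^2}$ is an entire $H_\infty$-valued function. Its norm is $O(e^{r|\Im z|})$ on vertical strips. It follows that $G_\delta$ is entire with values in each $H_{X_j}$, and vanishes at infinity in the strip. Moreover
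$$\|G_\delta(j+it)\|_{X_j}\le e^{1-t^2+r+r|t|+r^2}.$$
Thus $G_\delta(\theta)=fe^{-\delta h^2}$ has norm at most a constant $C(r)$ in $[H_{X_0},H_{X_1}]_\theta$.

We claim that $fe^{-\delta h^2}\to f$ in $X_\theta$ as $\delta\to0$. The multipliers are uniformly bounded and tend to $1$ uniformly on $\{|\Re h|\le N\}$. It is therefore enough to show that $\|f\chi_{\{|\Re h|>N\}}\|_{X_\theta}\to0$.

Given $\epsilon>0$, choose $y\in X_0\cap X_1$ with $\|f-y\|_{X_\theta}<\epsilon$, and put $u=\min(|f|,|y|)$. Then $\||f|-u\|_{X_\theta}<\epsilon$, and
$$\|u\chi_{\{\Re h>N\}}\|_{X_\theta}\le\|y\|_{X_0}^{1-\theta}\big(e^{r-(1-\theta)N}\big)^\theta\to0.$$
The set $\{\Re h<-N\}$ is handled symmetrically. This proves the claim.

So $f$ lies within $\frac12$, in $X_\theta$, of an element of norm at most $C(r)$ in $[H_{X_0},H_{X_1}]_\theta$. The difference again belongs to $H\cap[X_0,X_1]_\theta$. Iterating and summing gives (2).

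The final statement is Proposition 3.4. ∎

For super-reflexive spaces $[X_0,X_1]_\theta=X_\theta$, so Theorem 4.7 contains Theorem 5.12 of [7].

*Remarks.* Some hypothesis on $H$ is needed, since the algebra of constants is stable for every couple of spaces containing it.

Finiteness of the family is also needed. On the circle take $h\in H^1\setminus BMOA$, and put $X_\xi=e^{\Re(\xi h)}L_2$ for $\xi\in\mathbf T$. The interpolated space at $0$ is $L_2$, and $F(z)=fe^{zh}$ shows that the family is stable with constant one. Yet by Corollary 3.3 any two distinct members are at infinite distance.

## 5. The size of the stability constant

In this section $S=\mathbf T\times\Omega$ and $\mu=\lambda\times\nu$, where $\nu$ is any probability measure on a Polish space $\Omega$. The algebra $H$ consists of the $f\in L_{\log}$ with $f(\cdot,\omega)\in N^+$ for a.e. $\omega$. We write $s=(t,\omega)$, and $P_a$ for the Poisson kernel at $a\in\Delta$.

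For $w\in L_1(\mathbf T)$ and $k\ge1$ define
$$[w]_k=\sup\Big\{\Big|\int\zeta^kwP_a\,d\lambda\Big|:\ a\in\Delta,\ \zeta\in H^\infty,\ \|\zeta\|_\infty\le1,\ \zeta(a)=0\Big\}.$$
This quantity is unchanged when $w$ is composed with an automorphism of the disk.

**Lemma 5.1.** *There are constants $D_k$ such that $|\int qw\,d\lambda|\le D_k[w]_k\|q\|_1$ for every analytic polynomial $q$ with $q(0)=0$.*

*Proof.* First let $k=1$, and put $v(z)=\sum_{l\ge1}\overline{\hat w(-l)}z^l$. Let $\varphi$ be an automorphism of $\Delta$ with $\varphi(0)=a$. Since $(L_1/H^1)^*=H_0^\infty$, the $L_1$-distance from $w\circ\varphi$ to $H^1$ is at most $[w]_1$. The Poisson integral of $w\circ\varphi$ is an analytic function plus the complex conjugate of $v\circ\varphi-v(a)$. By Kolmogorov's theorem the Riesz projection is bounded from $L_1$ to $H^{1/2}$ (see [4]). Hence
$$\int|v-v(a)|^{1/2}P_a\,d\lambda\le C[w]_1^{1/2}\qquad(a\in\Delta).$$
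Consequently, for every arc $I$,
$$\inf_c\frac1{\lambda(I)}\int_I|v-c|^{1/2}d\lambda\le C[w]_1^{1/2}.$$
By the John–Strömberg theorem [19], oscillation measured with exponent $\frac12$ gives an equivalent seminorm on classical BMO. So $v$ belongs to $H^1$ and has classical BMO seminorm at most $C[w]_1$. As $\int qw\,d\lambda=\int q\bar v\,d\lambda$, Fefferman's $H^1$–BMO inequality (see [4]) settles the case $k=1$.

It remains to bound $[w]_1$ by a multiple of $[w]_k$. Let $b(t)=(t-a)/(1-\bar at)$, and let $h\in H^\infty$ with $\|h\|_\infty\le1$. Use $\zeta=b(1+\tau h)/2$, $|\tau|=1$, in the definition of $[w]_k$ and extract the coefficient of $\tau$. This gives
$$\Big|\int b^khwP_a\,d\lambda\Big|\le2^k[w]_k.$$
On the circle,
$$b^kP_a=t(t-a)^{k-1}\,\frac{1-|a|^2}{(1-\bar at)^{k+1}},$$
and the last factor is invertible in $H^\infty$. Taking $a=0$ and $a=\frac12$, we bound both $\int t^khw\,d\lambda$ and $\int t(t-\frac12)^{k-1}hw\,d\lambda$ by a multiple of $[w]_k\|h\|_\infty$.

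There are polynomials $q_1,q_2$ with $q_1t^{k-1}+q_2(t-\frac12)^{k-1}=1$. So $\int thw\,d\lambda$ satisfies a bound of the same kind. Conformal invariance completes the proof. ∎

**Theorem 5.2.** *Let $0<p\le1$ and $X_0,\dots,X_n\in\mathcal X_p$, and put $D=\max_{i,j}d(X_i,X_j)$. There are $c,C>0$, depending only on the partition, such that*
$$cD-\frac1p\le\log K_0\le\log K\le CD.$$
*Thus the conditions of Theorem 4.6 are equivalent for these spaces too. For a couple, with an absolute constant $c>0$,*
$$c\,\sin(\pi\theta)\,d(X_0,X_1)-\frac1p\le\log K_0(\theta)\le\log K(\theta)\le d(X_0,X_1).$$

*Proof.* The upper bounds are Proposition 4.4. For the lower bounds suppose $K_0<A$, fix weights $f_j\in B_{X_j}$, and put
$$L=\log A+\frac1p\log12.$$

Consider triples $\iota=(a,\zeta,B)$, where $a\in\Delta$, $\zeta\in H^\infty$, $\|\zeta\|_\infty\le\frac12$, $\zeta(a)=0$, and $B\subset\Omega$ has positive measure. Let $\rho_\iota(t,\omega)=P_a(t)\chi_B(\omega)/\nu(B)$, a bounded probability density. Define a continuous linear functional by
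$$\ell_\iota(\log g)=\int\big(W_0(s)-\Re W(\zeta(t),s)\big)\rho_\iota(s)\,d\mu(s).$$
We claim that $f$ has a $2^{1/p}$-majorant $g$ with $\ell_\iota(\log g)\le L$ for all $\iota$.

By Lemma 2.3 it suffices to treat one finite convex combination $\ell=\sum\beta_\iota\ell_\iota$. Put $\rho'=\sum\beta_\iota\rho_\iota$ and $\rho=1+\rho'$. Let $x_j\in B_{X_j}$ be adapted to $\rho$, and set $g_j=\max(f_j,x_j)$. Take $F=F^{(N)}$ from Lemma 4.3. Then $\|F\|^p\le2A^p$, so the function $Q$ of Lemma 4.2 satisfies $\int Q\rho\,d\mu\le4A^p$.

For each triple occurring in $\ell$, consider
$$G(s)=F(\zeta(t),s)=F_0(s)+\zeta(t)\sum_{k\ge1}\zeta(t)^{k-1}F_k(s).$$
By (4.1) with $r=\frac34$ and Cauchy's estimates, the series converges in $L_{\log}$, so its sum is in $H$. For a.e. $\omega$, therefore, $G(\cdot,\omega)$ belongs to $N^+$ and has the same value at $a$ as $F_0(\cdot,\omega)$. The latter function is outer, since $F_0$ is invertible in $H$. Jensen's inequality in $N^+$ gives
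$$\int\log|F_0|\,\rho_\iota\,d\mu\le\int\log|G|\,\rho_\iota\,d\mu.$$
Here $\log|F_0|=W_0+\log|\gamma_N|$, while Lemma 4.2 gives
$$\log|G|\le\Re W(\zeta(t),s)+\frac1p\log(3Q).$$
Sum over $\iota$ with the coefficients $\beta_\iota$. By concavity of the logarithm,
$$\ell(\log g)+\int\log|\gamma_N|\,\rho'\,d\mu\le\frac1p\log\int3Q\rho'\,d\mu\le L.$$
Letting $N\to\infty$ proves the claim.

Now let $g$ be a majorant as in the claim. Fix a triple and put $I_k=\int\zeta^kW_k\rho_\iota\,d\mu$. Replacing $\zeta$ by $\tau\zeta$ shows that
$$L+\Re\sum_{k\ge1}I_k\tau^k\ge0\qquad(|\tau|=1).$$
The Fourier coefficients of a nonnegative function are bounded by its mean, so $|I_k|\le2L$. Hence the average of $W_k(\cdot,\omega)$ over any set $B$ has $[\,\cdot\,]_k$ at most $2^{k+1}L$.

Since $B$ is arbitrary, Lemma 5.1 gives, for each analytic polynomial $q$ vanishing at $0$,
$$\Big|\int q(t)W_k(t,\omega)\,d\lambda(t)\Big|\le2^{k+1}D_kL\|q\|_1\quad\text{for a.e. }\omega.$$
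By using polynomials with rational coefficients we may take the exceptional set independent of $q$. Fejér means then extend the inequality to all $q\in H_0^\infty$.

If $\phi\in H^\perp$, testing against $t^l\chi_B(\omega)$, $l\ge0$, shows that $\phi(\cdot,\omega)\in H_0^\infty$ for a.e. $\omega$. Integrating in $\omega$ and using (2.2), we obtain
$$\|W_k\|_{BMO}\le2^{k+1}D_kL\qquad(k\ge1).$$
Lemmas 4.1 and 3.1 now give $D\le C'L+\frac1p\log2$, where $C'$ depends only on the partition. For a couple, $C'=2\pi D_1/\sin\pi\theta$. Let $A$ decrease to $K_0$. ∎

*Remarks.* By Corollary 3.3, the stability constant of $(X,wX)$ at a fixed $\theta$ grows exponentially in $\|\log w\|_{BMO}$, uniformly over $X\in\mathcal X$ and over all weights $w$.

The proof of Theorem 5.2 uses the points of the disk. For an arbitrary Dirichlet-type algebra we have proved neither the exponential lower bound nor necessity when $p<1$.

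## 6. The vector-valued case

We keep the setting of Section 5. For $Y\in\mathcal X(\mathbf T)$ and $X\in\mathcal X(\Omega)$, the mixed-norm space $Y(X)$ belongs to $\mathcal X(\mathbf T\times\Omega)$, since both it and its Köthe dual contain a product of weights.

As in [7], call $X_0\to X_1$ a *UMD-direction* if $L_2^{1-\eta}Z^\eta$ is a UMD-space for all small $\eta>0$, where $Z=(X_0^*)^{1/2}X_1^{1/2}$. When all four spaces are super-reflexive, Theorem 7.5 of [7] states that (1.1) holds for $(Y_0(X_0),Y_1(X_1))$ if and only if $Y_0\to Y_1$ is a BMO-direction and $X_0\to X_1$ is a UMD-direction. We can now remove that restriction.

**Theorem 6.1.** *Let $Y_0,Y_1\in\mathcal X(\mathbf T)$, $X_0,X_1\in\mathcal X(\Omega)$ and $0<\theta<1$. Then*
$$[H_{Y_0(X_0)},H_{Y_1(X_1)}]_\theta=H\cap[Y_0(X_0),Y_1(X_1)]_\theta$$
*if and only if $(Y_0,Y_1)$ is BMO-regular and $X_0\to X_1$ is a UMD-direction.*

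*Proof.* By Theorem 4.7 the identity is equivalent to $d(Y_0(X_0),Y_1(X_1))<\infty$. Lemma 7.1 of [7] states that
$$\Phi_{Y(X)}(a)=\Phi_Y\Big(\int a(\cdot,\omega)\,d\nu(\omega)\Big)+\int\Phi_X(a(t,\cdot))\,d\lambda(t).$$
Replace each $X_j$ and $Y_j$ by $X_j^\sharp$ and $Y_j^\sharp$. By this formula and Corollary 3.3, both $d(Y_0(X_0),Y_1(X_1))$ and $d(Y_0,Y_1)$ are halved. The space $Z$ is replaced by $Z^\sharp$, which does not affect the UMD condition. The new spaces are super-reflexive, so Kalton's theorem and Proposition 3.4 give the result. ∎
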